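\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\operatorname{vol}}
\title{Sharp Expansion of the Giant in Percolated Expanders and its Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Diskin and Krivelevich showed that after percolation with $p=\frac{1+\epsilon}{d}$ on an $(n,d,\lambda)$-graph, where $\epsilon$ is a small constant and $\lambda\le\epsilon^4d$, large connected subsets of the giant expand by a factor of $\epsilon^2$, up to powers of $\ln(1/\epsilon)$. We obtain the optimal factor $\Omega(\epsilon^2)$. We require only that $\epsilon^3n\to\infty$, that the spectral gap $\gamma=1-\lambda_2/d$ is $\Omega(\epsilon)$, and that $\epsilon\gamma^2d$ is a large enough constant. Both conditions on $\gamma$ are best possible up to constants. Under these assumptions, we deduce that the second largest component has order $O(\epsilon^{-2}\ln(\epsilon^3n))$, and that the giant has diameter $\Theta(\epsilon^{-1}\ln(\epsilon^3n))$ and mixing time $O(\epsilon^{-3}\ln^2(\epsilon^3n))$. All of these match $G(n,p)$, in both $n$ and $\epsilon$.
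\end{abstract}

\section{Introduction}
In bond percolation on a graph $G$, one keeps every edge independently with probability $p$ and studies the resulting random subgraph $G_p$. The best understood case is $G=K_n$, where $G_p$ is the random graph $G(n,p)$. Let $p=\frac{1+\epsilon}{n}$, with $\epsilon=O(1)$ and $\epsilon^3n\to\infty$, and let $y=y(\epsilon)=2\epsilon+O(\epsilon^2)$ be the positive root of
\[
1-y=e^{-(1+\epsilon)y}.
\]
Then \textbf{whp}\footnote{That is, with probability $1-o(1)$ as $n\to\infty$.} $G(n,p)$ has a giant component on $(1+o(1))yn$ vertices, whose diameter is $\Theta(\epsilon^{-1}\ln(\epsilon^3n))$ \cite{DKLP2,RW} and whose mixing time is $\Theta(\epsilon^{-3}\ln^2(\epsilon^3n))$ \cite{BKW,DLP,FR2}. When $\epsilon\to0$, the second largest component has $(2+o(1))\epsilon^{-2}\ln(\epsilon^3n)$ vertices \cite{Lu}.

One would like to know how much of this picture is forced by the spectrum of the host graph. Let $G$ be a $d$-regular graph on $n$ vertices, with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$. It is an $(n,d,\lambda)$-\textit{graph} if $|\lambda_i|\le\lambda$ for all $i\ge2$. Frieze, Krivelevich and Martin \cite{FKM} proved that when $\lambda=o(d)$, a unique giant appears in $G_p$ around $p=\frac1d$. Its expansion was studied by Diskin and Krivelevich \cite{DK}. Write $L_1$ for the largest component of $G_p$, and $N_{G_p}(S)$ and $\partial_{G_p}(S)$ for the external neighbourhood and the edge boundary of $S$. Call $S$ \textit{connected} if $G_p[S]$ is connected.

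\begin{thm}[Theorem 1 of \cite{DK}]\label{old}
There is $c>0$ such that the following holds for every small enough constant $\epsilon>0$. If $G$ is an $(n,d,\lambda)$-graph with $\lambda\le\epsilon^4d$ and $p=\frac{1+\epsilon}{d}$, then \textbf{whp}:
\begin{enumerate}
\item $|N_{G_p}(S)|\ge c\epsilon^2|S|/\ln(1/\epsilon)$ for all connected $S\subseteq L_1$ with $\frac{16\ln n}{\epsilon^2}\le|S|\le\frac{\epsilon^2n}{50}$;
\item $|N_{G_p}(S)|\ge c\epsilon^2|S|/\ln^2(1/\epsilon)$ for all $S\subseteq L_1$ with $\frac{\epsilon^2n}{50}\le|S|\le\frac{12\epsilon n}{11}$.
\end{enumerate}
\end{thm}

They derived the bounds $O(\epsilon^{-2}\ln(1/\epsilon)\ln n)$ on the diameter of $L_1$ and $O(\epsilon^{-4}\ln^2n)$ on its mixing time. To our knowledge, these are still the best bounds for $(n,d,\lambda)$-graphs; see the recent account in \cite{DKKM}.

Later work has mostly concerned other host graphs. Component sizes under isoperimetric assumptions were determined in \cite{DEKK,DK2}. Under assumptions of this kind, which include nearly perfect edge-expansion of small sets and are incomparable with ours, Diskin, Kang, Krivelevich and Markbreit \cite{DKKM} obtained expansion by a factor of $\Omega_\epsilon(1/(d\ln d))$. For fixed supercritical parameters, optimal results are known for the hypercube \cite{ADLZ} and for infinite transitive graphs \cite{DLRSV}. For $\epsilon\to0$, component sizes have been studied on several transitive graphs, see \cite{HLS,HN}.

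In this paper we find the correct dependence on $\epsilon$, together with the spectral condition under which it holds. Let $\gamma=1-\lambda_2/d$. Given constants $a,C>0$, our assumption is that $G=(V,E)$ is a $d$-regular graph on $n$ vertices, and that $\epsilon=\epsilon(n)>0$ and $p$ satisfy
\begin{equation}\label{hyp}
p=\frac{1+\epsilon}{d},\qquad \gamma\ge a\epsilon,\qquad \epsilon\gamma^2d\ge C,\qquad \epsilon^3n\to\infty.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
For all $a>0$ and $\eta\in(0,1)$ there are $c,C>0$ such that the following holds under \eqref{hyp}. Let $k_0=C\epsilon^{-2}\ln(\epsilon^3n)$. Then \textbf{whp} $\big||L_1|-yn\big|\le\eta yn$, all other components have fewer than $k_0$ vertices, and for every non-empty $S\subseteq L_1$ with $|S|\le(1-\eta)yn$:
\begin{enumerate}
\item if $S$ is connected and $|S|\ge k_0$, then
\[
|N_{G_p}(S)|\ge c\epsilon^2|S|;
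\]
\item with no further assumption on $S$,
\[
|N_{G_p}(S)|\ge\frac{c\epsilon^2|S|}{\ln(2yn/|S|)}.
\]
\end{enumerate}
If moreover $\epsilon\le c\gamma$, then one may take $k_0=(2+\eta)\epsilon^{-2}\ln(\epsilon^3n)$.
\end{theorem}

Since $|\lambda_n|\ge1$, the assumption $\lambda\le\epsilon^4d$ gives $d\ge\epsilon^{-4}$ and $\gamma\ge\frac12$. Thus Theorem \ref{main} contains Theorem \ref{old} and improves both of its parts. If the gap $\gamma$ is any positive constant, then \eqref{hyp} permits every bounded $\epsilon$ with $\epsilon^3n\to\infty$ that is at least a large multiple of $1/d$. If also $d=\Omega(n^{1/3})$, this range extends all the way to the critical window. Some lower bound on $d$ is needed, since on expanders of fixed degree the second largest component can have polynomial order \cite{KLS}.

Proposition \ref{sharp} shows that the factor $\epsilon^2$ is optimal for \textit{every} graph satisfying \eqref{hyp}. It also shows that this expansion can fail when $\gamma=o(\epsilon)$, and that there may be no giant at all when $\epsilon\gamma^2d$ is a small constant. The constant $2$ in $k_0$ is optimal, as $G(n,p)$ shows.

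We derive Theorem \ref{main} from a stronger statement: a set can be left along many disjoint \textit{short} paths.

\begin{theorem}\label{paths}
For all $a>0$ and $\eta\in(0,1)$ there are $c,C>0$ such that under \eqref{hyp}, \textbf{whp} the following holds. Let $S\subseteq V$ have size $k$, where $1\le k\le(1-\eta)yn$, and suppose that either
\begin{itemize}
\item[(i)] $G_p[S]$ has at most $c\epsilon^2k/\ln(2yn/k)$ components; or,
\item[(ii)] $\epsilon\le c\gamma$, $S$ is connected, and $k\ge(2+\eta)\epsilon^{-2}\ln(\epsilon^3n)$.
\end{itemize}
Then for every $S'\supseteq S$ with $|S'|\le(1+c)k$, there are at least $c\epsilon^2k$ vertex-disjoint paths in $G_p$ from $S$ to $V\setminus S'$, each of length at most $4\lceil1/\epsilon\rceil$.
\end{theorem}

A first consequence is that almost all of the giant is an expander.

\begin{theorem}\label{subgraph}
For all $a>0$ and $\eta\in(0,1)$ there are $c,C>0$ such that under \eqref{hyp}, \textbf{whp} $L_1$ has an induced subgraph $L_1'$ with $|L_1'|\ge(1-\eta)|L_1|$, in which $|N_{L_1'}(S)|\ge c\epsilon^2|S|$ whenever $|S|\le|L_1'|/2$.
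\end{theorem}

The bound on the lengths of the paths in Theorem \ref{paths} says that balls grow at rate $\epsilon$, although the expansion is only $\epsilon^2$. This lets us determine the order of the diameter.

\begin{theorem}\label{diameter}
For every $a>0$ there is $C>0$ such that under \eqref{hyp}, \textbf{whp}
\[
\frac{\ln(\epsilon^3n)}{2\epsilon}\le\operatorname{diam}(L_1)\le C\,\frac{\ln(\epsilon^3n)}{\epsilon}.
\]
\end{theorem}

The same paths bound effective resistances, and through them the mixing time.

\begin{theorem}\label{mixing}
For every $a>0$ there is $C>0$ such that under \eqref{hyp}, \textbf{whp} the lazy random walk on $L_1$ satisfies
\[
t_{mix}\le C\,\frac{\ln^2(\epsilon^3n)}{\epsilon^3}.
\]
\end{theorem}

By the result of Ding, Lubetzky and Peres \cite{DLP}, this order is attained when $G=K_n$. We do not prove a matching lower bound for every host graph.

The proof has two main ingredients. The first, Lemma \ref{key}, says that an exploration of $G_p$ which has found $K$ vertices, with $K$ not close to $yn$, runs short of edges to query with probability only $e^{-\Omega(\epsilon^2K)}$. The second is a variant of Breadth First Search (BFS), which explores a poorly expanding set of size $K$ once it is given a small multiple of $\epsilon^2K$ bits of information. Encoding a set with small boundary by a sparse word is a known idea, see \cite{CP,DLRSV}. Here each letter refers to a whole tree on about $\epsilon^{-2}$ vertices, and this is what removes the logarithms.

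Section \ref{aux} develops these ingredients. Section \ref{exp} contains the proofs of Theorems \ref{main}--\ref{subgraph} and the examples showing sharpness. Sections \ref{diam} and \ref{mix} treat the diameter and the mixing time.

\section{Auxiliary Lemmas}\label{aux}
From now on we assume \eqref{hyp}, with $C$ and $n$ large. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $a$. Since $\gamma\le2$, we have $\epsilon=O(1)$ and $y=\Theta(\epsilon)$, and we may assume that $p\le\frac12$. Set
\[
r=\lceil1/\epsilon\rceil=\Theta(1/\epsilon),\qquad \Lambda=\lceil\epsilon^3n\rceil,
\]
and note that $(1+\epsilon)^r=O(1)$. We write $\binom{\Lambda}{\le j}=\sum_{i\le j}\binom{\Lambda}{i}$, and $[m]$ for the set of positive integers up to $m$.

Our first lemma collects branching process estimates of a standard kind; compare with Nachmias and Peres \cite{NP}.

\begin{lemma}\label{local}
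Let $H$ have maximum degree at most $d$ and let $x\in V(H)$. Let $C_x$ be the component of $x$ in $H_p$, and let $Z_i$ be the number of vertices at distance $i$ from $x$ in $H_p$. There is $c_0=c_0(a)>0$ such that for every integer $R\ge1$ and every $b\ge1$:
\begin{itemize}
\item[(a)] $\PP[Z_R>0]=O(\epsilon+1/R)$;
\item[(b)] $\E\min\{|C_x|,b\}=O(\sqrt b+\epsilon b)$;
\item[(c)] if $b\le c_0Rr$, then $\PP\big[Z_R>0,\ \sum_{i\le R}Z_i\le b\big]=O(\epsilon+1/R)\,e^{-c_0R^2/b}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $q_i$ be the probability that a branching process with offspring distribution $Bin(d,p)$ reaches generation $i$. Then $\PP[Z_i>0]\le q_i$ and $q_{i+1}=1-(1-pq_i)^d$. A $Bin(d,z)$ variable conditioned to be positive has mean at least $1+(d-1)z/2$, so $1-(1-z)^d\le dz/(1+(d-1)z/2)$. Hence $\frac1{q_{i+1}}\ge\frac1{(1+\epsilon)q_i}+\frac14$, and $1/q_R=\Omega(\min\{R,r\})$.

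(b) Let $R=\min\{\lceil\sqrt b\rceil,r\}$. The expectation is at most $\sum_{i<R}(1+\epsilon)^i+b\,\PP[Z_R>0]=O(R+b/R)$.

(c) We may assume that $b\ge R$. Call level $i$ \textit{narrow} if $Z_i\le4b/R$. If $c_0$ is small, then by (a) and the union bound there is an integer $\ell=O(b/R)$, $\ell\le r$, with the following property: given the levels up to a narrow level $i$, we have $Z_{i+\ell}>0$ with probability at most $\frac12$. On the event in question, at least $R/4$ levels in $[R/2,R]$ are narrow. Choosing greedily, we find at least $R/(4\ell)$ of them at mutual distance at least $\ell$, and all but the last are followed by $\ell$ non-empty levels. The probability is therefore at most $\PP[Z_{\lceil R/2\rceil}>0]\cdot2^{1-R/(4\ell)}$.
\end{proof}

The next lemma is needed only in Section \ref{mix}. Let $\vol(A)$ be the sum of the degrees in $G_p$ of the vertices of $A$.

\begin{lemma}\label{degrees}
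\textbf{Whp}, for every connected $S$ with $|S|=k\ge\ln n$ and every non-empty $A\subseteq S$, we have $\vol(A)=O\big(k/\ln(ek/|A|)\big)$.
\end{lemma}
\begin{proof}
Take a rooted spanning tree of $G_p[S]$, and number $S$ in its BFS order. Assign each tree edge to its parent endpoint, and every other edge of $G_p$ meeting $A$ to an endpoint in $A$. At least $(\vol(A)-|A|)/2$ edges are assigned to $A$. This structure is determined by the root, the positions of $A$ in $[k]$, and a $k\times d$ array over $\{0,1,2\}$ which records the tree and non-tree edges assigned to each vertex. An array with $i$ non-zero entries is realised with probability at most $p^i$.

Fix $k$ and $|A|$, and let $z=ek/|A|$. The expected number of structures with at least $\ell$ edges assigned to $A$ is at most
\[
n2^kz^{-\ell}(1+2p)^{dk}(1+2pz)^{d|A|}=e^{O(k)}z^{-\ell}.
\]
For a suitable $\ell=O(k/\ln z)$ this is at most $n^{-3}$. It remains to sum over $k$ and $|A|$.
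\end{proof}

To start our explorations we use auxiliary randomness, similar to the ghost field of \cite{AB}. There are $\Lambda$ \textit{sources}. Each source \textit{marks} each vertex with probability $q=r/n$, and all the marks are independent of each other and of $G_p$.

An \textit{exploration from} a set $J$ of sources is any deterministic adaptive algorithm of the following form. It maintains a set $W$ of \textit{discovered} vertices, initially empty. At each step it makes a new query \textit{aimed at} some $x\notin W$. It asks either whether a given edge of $G$ from $W$ to $x$ lies in $G_p$, or whether a given source in $J$ marks $x$. If the answer is positive, then $x$ joins $W$. The algorithm may stop at any moment at which each source in $J$ has been tested against each vertex outside $W$. Below, $W$ denotes the final set, and $U$ denotes the number of edges of $G$ between $W$ and $V\setminus W$ that were never queried.

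The following lemma is the only place where we use the spectral gap.

\begin{lemma}\label{key}
Let $\eta\in(0,1)$, let $\alpha>0$ be small enough in terms of $a$ and $\eta$, and suppose that $\epsilon\gamma^2d\ge\alpha^{-2}$. Fix $K\ge1$ and an exploration from $j\le\alpha\Lambda$ sources. Let $\mathcal B_K$ be the event that
\[
K\le\max\{|W|,jr^2\}<2K,\qquad U\le\alpha\epsilon dK,\qquad \big||W|-yn\big|\ge\eta yn.
\]
Then:
\begin{itemize}
\item[(a)] $\PP[\mathcal B_K]\le5\exp(-\alpha^2\epsilon^2K)$;
\item[(b)] if $\epsilon\le\alpha^2\gamma$ and $jr^2<K\le\alpha\epsilon n$, then $\PP[\mathcal B_K]\le4\exp(-(1-\eta)\epsilon^2K/2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P$ be the adjacency matrix of $G$ divided by $d$. Operations on vectors in $\mathbb R^V$ are coordinatewise, and scalars are identified with constant vectors. We write $\|\cdot\|$ for the Euclidean norm, and $f_\perp$ for $f$ minus its mean. Set
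\[
\nu=-d\ln(1-p),\qquad s=-j\ln(1-q),\qquad \kappa=\epsilon+K/n,\qquad t=\alpha^2\epsilon(\gamma+\epsilon)K.
\]
We may assume that $\mathcal B_K$ is non-empty, so that $jr^2<2K$ and $\kappa=O(1)$. As $1/d\le4\alpha^2\epsilon$ and $\epsilon=O(\gamma)$, we have
\[
\nu=1+\epsilon+O(\alpha^2\epsilon),\qquad jr\le sn\le2jr=O(\epsilon K),\qquad s=O(\alpha\epsilon^2),\qquad t=O(\alpha^2\gamma\epsilon K).
\]

At any moment, let $w$ be the indicator vector of the discovered set. Let $h(x)$ be the sum of $-\ln(1-\pi)$ over the queries aimed at $x$ so far, where $\pi\in\{p,q\}$ is the success probability of the query. Thus $h\le\nu+s=O(1)$. Define
\[
\xi=(1-w)e^h-1,
\]
and note that $|\xi|\le w+O(h)$. Initially $\xi=0$. If query $\tau$ is aimed at $x$, then it changes only the coordinate $x$ of $\xi$ and of $h$, say by $\Delta_\tau\xi$ and $\Delta_\tau h$. Given the past, $\Delta_\tau h$ is determined, while $\Delta_\tau\xi$ is $O(1)$, has mean zero, and has variance $e^{2h(x)}(e^{\Delta_\tau h}-1)=O(\Delta_\tau h)$. Hence there is $C_0=O(1)$ such that, whenever each $f_\tau\in[-1,1]$ is determined before query $\tau$ is answered,
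\begin{equation}\label{mart}
\E\exp\Big(\sum_\tau f_\tau\Delta_\tau\xi-C_0\sum_\tau f_\tau^2\Delta_\tau h\Big)\le1.
\end{equation}

From now on $w,h,\xi$ denote the final values. Let $v=Pw\in[0,1]^V$. For $x\notin W$, let $u(x)$ be $\nu/d$ times the number of unqueried edges from $W$ to $x$, and let $u=0$ on $W$. Then
\[
h\le\nu v+s\ \text{ on }V,\qquad h=\nu v+s-u\ \text{ on }V\setminus W.
\]
On $\mathcal B_K$ we therefore have
\begin{equation}\label{basic}
\|h\|_1+\|\xi\|_1=O(K),\qquad \|u\|_1=O(\alpha\epsilon K),\qquad \|v\|^2\le4\kappa K+\|v_\perp\|^2.
\end{equation}
We first show that $W$ is evenly spread in $G$.

\begin{claim}\label{flat}
Outside an event of probability at most $e^{-t}$, the event $\mathcal B_K$ implies that $\|v_\perp\|^2=O(\alpha\kappa K)$.
\end{claim}
\begin{proof}
Let $\phi(z)=1-e^{-\nu z}$, let $y_*=O(\epsilon)$ be its positive fixed point, and let $F=y_*-Pv$. We bound $\ip{F}{e^{-\nu v}\xi}$ from above and from below.

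Since $Fe^{-\nu v}$ depends on the outcome of the exploration, \eqref{mart} does not apply to it directly. We use Gaussian averaging, as in the method of mixtures \cite{PKL} and in PAC-Bayesian bounds \cite{Ca}. Extend the functions $y_*-z$ and $e^{-\nu z}$ from $[0,1]$ to functions $\psi_1,\psi_2$ on $\mathbb R$ which are $O(1)$ together with their first two derivatives. Let $g_1,g_2\in\mathbb R^V$ have independent centred normal coordinates, of variance $1/(\alpha\gamma)$ and $\alpha\gamma d$ respectively. For a small constant $\theta=\theta(a)>0$, set
\[
f=\theta\,\psi_1(Pg_1)\,\psi_2(Pg_2)\in[-1,1]^V,\qquad X(g_1,g_2)=\ip f\xi-C_0\ip{f^2}h.
\]
Write $\E_g$ for the expectation over $g_1,g_2$. By \eqref{mart} and Markov's inequality, $\E_ge^X\le e^t$ with probability at least $1-e^{-t}$. Assume that this and $\mathcal B_K$ hold. Shifting the Gaussian variables and applying Jensen's inequality gives
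\[
\E_gX(g_1+v,g_2+w)\le t+\frac{\alpha\gamma\|v\|^2}2+\frac{|W|}{2\alpha\gamma d}=O(\alpha\gamma)\big(\epsilon K+\|v\|^2\big),
\]
where we used $1/(\alpha\gamma d)\le\alpha\gamma\epsilon$. The coordinates of $Pg_1$ have variance at most $\alpha\gamma\epsilon$, and those of $Pg_2$ have variance $\alpha\gamma$. By Taylor's theorem, the shifted vector $\tilde f=\theta\psi_1(Pv+Pg_1)\psi_2(v+Pg_2)$ satisfies
\[
\E_g\tilde f=\theta Fe^{-\nu v}+O\big(\alpha\gamma(\epsilon+Pv)\big),\qquad \E_g\tilde f^2=O(\theta^2F^2+\alpha\gamma\epsilon).
\]
As $\ip{Pv}{w}=\|v\|^2$ and $\ip{Pv}{v}\le\|v\|^2$, we have $\ip{\epsilon+Pv}{|\xi|}=O(\epsilon K+\|v\|^2)$. Therefore
\begin{equation}\label{upper}
\theta\ip F{e^{-\nu v}\xi}\le O(\theta^2)\ip{F^2}h+O(\alpha\gamma)\big(\epsilon K+\|v\|^2\big),
\end{equation}
with constants that do not depend on $\theta$.

For the lower bound, let
\[
D=\ip v{v-Pv}+\ip v{(y_*-v)^2}\ \ge\ \gamma\|v_\perp\|^2,
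\]
and write $e^{-\nu v}\xi=\phi(v)-w+(1-w)(e^{s-u}-1)$. Since $F=P(y_*-v)$, we have $\ip Fw=\ip{y_*-v}v$. Hence
\[
\ip F{\phi(v)-w}=\ip{v-Pv}{\phi(v)}+\ip{y_*-v}{\phi(v)-v}.
\]
The first term equals $\frac1d\sum_{xx'\in E}(v(x)-v(x'))(\phi(v(x))-\phi(v(x')))$, which is $\Omega(\ip v{v-Pv})$ because $\phi'=\Omega(1)$ on $[0,1]$. Also, $\phi(z)-z$ vanishes at $0$ and $y_*$ and has second derivative $-\Theta(1)$, so it equals $\Theta(1)z(y_*-z)$ on $[0,1]$. Thus $\ip F{\phi(v)-w}=\Omega(D)$. Next, $s-u\le e^{s-u}-1\le2s$ gives
\[
\ip F{(1-w)(e^{s-u}-1)}\ge y_*\big(s(n-|W|)-\|u\|_1\big)-2s|W|\ge y_*sn-O(\alpha\epsilon^2K).
\]
Altogether,
\begin{equation}\label{lower}
\ip F{e^{-\nu v}\xi}\ge\Omega(D+y_*sn)-O(\alpha\epsilon^2K).
\end{equation}

Finally, $F=(y_*-v)+(v-Pv)$ and $\|v-Pv\|^2\le2\ip v{v-Pv}$, so that $\ip{F^2}v\le4D$. Hence
\[
\ip{F^2}h\le4\nu D+s\|F\|^2=O(D+y_*sn+\alpha\epsilon^2K).
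\]
Substitute this and \eqref{lower} into \eqref{upper}, and fix $\theta$ small enough. Using $\epsilon=O(\gamma)$ and \eqref{basic}, we obtain $\gamma\|v_\perp\|^2\le D=O(\alpha\gamma)(\kappa K+\|v_\perp\|^2)$. The claim follows, as $\alpha$ is small.
\end{proof}

Let $\Sigma=\sum_x\xi(x)$ and $\rho=|W|/n$, and let $\Psi(z)=(1-z)e^{(1+\epsilon)z}-1$. Since $\Psi(z)=e^{(1+\epsilon)z}(1-e^{-(1+\epsilon)z}-z)$, we have as above that $\Psi(z)=\Theta(1)z(y-z)$ on $[0,1]$.

\begin{claim}\label{count}
Outside an event of probability at most $3e^{-t}$, the event $\mathcal B_K$ implies that $\|h\|^2=O(\kappa K)$ and
\begin{equation}\label{sigma}
\Sigma=e^sn\Psi(\rho)+n(e^s-1)+O(\alpha^{1/3}\kappa K).
\end{equation}
\end{claim}
\begin{proof}
Assume $\mathcal B_K$ and the conclusion of Claim \ref{flat}. Then $\|v\|^2+\|h\|^2=O(\kappa K)$. Let $b=e^{\nu\rho+s}=1+O(\kappa)$. Outside $W$ we have $e^h=be^{\nu v_\perp-u}=b(1+\nu v_\perp+O(v_\perp^2+u))$. Summing over $V\setminus W$, and using $\nu=1+\epsilon+O(\alpha^2\epsilon)$, we get
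\begin{equation}\label{sigma2}
\Sigma=e^sn\Psi(\rho)+n(e^s-1)-b\nu\ip w{v_\perp}+O(\alpha\kappa K).
\end{equation}
It remains to bound $\ip w{v_\perp}$. By the Cauchy--Schwarz inequality, $|\ip w{v_\perp}|=O(\sqrt{\alpha\kappa}\,K)$, which suffices if $\kappa\ge\alpha^{1/3}$. In any case, together with \eqref{sigma2} it shows that $|\Sigma|=O(\sqrt\kappa\,K)$, and so $\Sigma^2/n=O(\kappa^2K)$.

Suppose that $\kappa<\alpha^{1/3}$. Since $P$ has zero diagonal, a query $\tau$ aimed at $x$ changes $\ip\xi{P\xi}$ by $2(P\xi_{\tau-1})(x)\Delta_\tau\xi$, where $\xi_{\tau-1}$ is the value before the query. As $w$ and $h$ only increase, $|P\xi_{\tau-1}|=O(v+Ph)=O(1)$. Apply \eqref{mart} with $f_\tau=\pm2\alpha(P\xi_{\tau-1})(x)$. Outside an event of probability at most $2e^{-t}$,
\[
|\ip\xi{P\xi}|\le O(\alpha)\ip{(v+Ph)^2}h+t/\alpha=O(\alpha\kappa K).
\]
Let $\zeta=w+\xi=(1-w)(e^h-1)$. Considering $W$ and $V\setminus W$ separately,
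\[
\|\zeta_\perp\|^2\le\|\zeta-(b-1)\|^2=O\big(\kappa^2K+\|v_\perp\|^2+\|u\|_1\big)=O\big((\kappa+\alpha)\kappa K\big).
\]
Since $\xi_\perp=\zeta_\perp-w_\perp$ and $Pw_\perp=v_\perp$,
\[
\ip\xi{P\xi}-\frac{\Sigma^2}n=\ip{\xi_\perp}{P\xi_\perp}=\ip{\zeta_\perp}{P\zeta_\perp}-2\ip{\zeta_\perp}{v_\perp}+\ip w{v_\perp}.
\]
Hence $|\ip w{v_\perp}|=O((\kappa+\alpha)\kappa K)=O(\alpha^{1/3}\kappa K)$.
\end{proof}

We can now finish the proof of the lemma. Assume $\mathcal B_K$ and the conclusion of Claim \ref{count}.

(a) If $|W|\le(1-\eta)yn$, then $\kappa=O(\epsilon)$, and the two main terms of \eqref{sigma} sum to at least $\Omega(\eta\epsilon|W|)+jr=\Omega(\eta\kappa K)$. If $|W|\ge(1+\eta)yn$, then $jr^2=O(\alpha|W|)$, so $|W|\ge K$. In this case the first term is at most $-\Omega(\eta\kappa K)$, and the second is $O(\alpha\epsilon K)$. Either way, $|\Sigma|=\Omega(\eta\epsilon K)$.

On the other hand, \eqref{mart} with $f_\tau=\pm\alpha\epsilon$ shows that $|\Sigma|\le\alpha\epsilon(C_0\|h\|_1+K)=O(\alpha\epsilon K)$, outside an event of probability at most $2e^{-\alpha^2\epsilon^2K}$. For small $\alpha$ the two bounds are incompatible. As $t\ge\alpha^2\epsilon^2K$, part (a) follows.

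(b) Here $t\ge\epsilon^2K$, $\epsilon\le2\alpha^2$, $\kappa\le2\epsilon$ and $|W|\ge K$. Since $e^z-1\le(e^{2z}-1)/2$, the conditional variances of the increments $\Delta_\tau\xi$ always sum to at most $Q=\frac12\sum_x(e^{2h(x)}-1)$. Thus, as in \eqref{mart}, for some $C_0'=O(1)$,
\[
\E\exp\Big(\epsilon\Sigma-\big(\tfrac12+C_0'\epsilon\big)\epsilon^2Q\Big)\le1.
\]
On our event, $Q\le\|h\|_1+O(\|h\|^2)\le|W|+O(\epsilon K)$. Also $\Psi(\rho)=\epsilon\rho+O(\rho^2)$, so \eqref{sigma} gives $\Sigma\ge\epsilon|W|-O(\alpha^{1/3}\epsilon K)$. The exponent is then at least $(\frac12-O(\alpha^{1/3}))\epsilon^2K$, and (b) follows from Markov's inequality.
\end{proof}

We now describe the explorations to which Lemma \ref{key} will be applied. To \textit{grow a tree} from a newly discovered vertex $x$, we run BFS from $x$ among the undiscovered vertices, one query at a time, with $\{x\}$ as level $0$. We stop as soon as one of the following happens:
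\begin{itemize}
\item some level contains $r$ vertices, or level $r$ is complete and non-empty; the tree is then \textit{live};
\item some level is complete and empty; the tree is then \textit{dead}.
\end{itemize}
Every tree has depth at most $r$ and at most $2r^2$ vertices. A dead tree has no unqueried edges to undiscovered vertices. A live tree has at most $2rd$ such edges, all from its last two levels.

\begin{lemma}\label{tree}
Let $0<\delta\le2$. Given everything that happened before a tree $T$ is grown, we have $\E|T|=O(r)$ and $\PP[T\text{ is live and }|T|\le\delta r^2]=O(\sqrt\delta/r)$. In particular, $T$ is live with probability $O(1/r)$.
\end{lemma}
\begin{proof}
Use the notation of Lemma \ref{local}, with $H$ induced by $x$ and the undiscovered vertices. No edge of $H$ has been queried yet. Clearly $\E|T|\le\sum_{i\le r}(1+\epsilon)^i=O(r)$.

Let $b=\delta r^2$; we may assume that $b\ge1$. Suppose that $T$ is live and $|T|\le b$. If no level has $r$ vertices, then $Z_r>0$ and $\sum_{i\le r}Z_i\le b$. This has probability $O(\sqrt\delta/r)$, by Lemma \ref{local}(c) if $\delta\le c_0$ and by Lemma \ref{local}(a) otherwise.

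If some level has $r$ vertices, then $Z_\sigma\ge r$, where $\sigma$ is the first $i$ such that $i=r$, or $Z_i\ge r$, or $\sum_{l\le i}Z_l>b$. Given the first $i$ levels, $Z_{i+1}$ is dominated by $Bin(dZ_i,p)$. Hence $(1+\epsilon)^{-2i}Z_i^2-\sum_{l<i}Z_l$ is a supermartingale. By optional stopping and Lemma \ref{local}(b),
\[
(1+\epsilon)^{-2r}r^2\,\PP[Z_\sigma\ge r]\le1+\E\min\{|C_x|,b\}=O(\sqrt\delta\,r).\qedhere
\]
\end{proof}

To \textit{open a source}, we test it against the undiscovered vertices one by one. To \textit{open a live tree}, we query its remaining edges to undiscovered vertices one by one. In both cases, after each positive answer we grow a tree from the new vertex before continuing, and we skip queries whose target has been discovered in the meantime. Each opening is called a \textit{round}. The \textit{weight} of a round is the number of live trees grown in it, plus $r^{-2}$ times the number of vertices discovered in it.

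Given a set $J$ of sources and a set $I$ of positive integers, the exploration $\mathcal X(J,I)$ first opens the sources in $J$. It then goes through the live trees in the order of their creation. The $i$-th live tree is \textit{abandoned} if $i\in I$, and opened otherwise. The exploration stops when every live tree has been treated. Its trees partition $W$, and $U\le2rd|I|$.

\begin{lemma}\label{rounds}
There is $C_1=C_1(a)$ such that for every $\beta\in(0,1)$ there is $\delta=\delta(\beta)>0$ with the following property. \textbf{Whp}, for every integer $m\ge\ln\Lambda$, every $J$ with $\binom\Lambda{\le|J|}\le e^m$ and every $I$, in the first $m$ rounds of $\mathcal X(J,I)$ (or in all rounds, if there are fewer):
\begin{enumerate}
\item at most $C_1m$ live trees are grown;
\item at most $\beta m$ of these have at most $\delta r^2$ vertices; and,
\item every set of at most $\delta m$ rounds has total weight at most $\beta m$.
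\end{enumerate}
\end{lemma}
\begin{proof}
Fix $m,J,I$. Let $Y$ be the weight of a round, and let $Y'$ be the number of live trees on at most $\delta r^2$ vertices grown in it. The queries of the round that can start a tree have success probabilities summing to $O(r)$. By Lemma \ref{tree}, each tree contributes at most $3$ to $Y$, and contributes $O(1/r)$ in expectation. So, by convexity and Lemma \ref{tree}, for every $\mu>0$ and given the earlier rounds,
\[
\E e^{\mu Y}\le\exp\big(O(e^{3\mu})\big),\qquad \E e^{\mu Y'}\le\exp\big(O(\sqrt\delta\,e^\mu)\big).
\]
Taking $\mu=1$, Property 1 fails with probability at most $e^{O(m)-C_1m}\le2^{-C_1m}e^{-2m}$, if $C_1$ is large. Now take $\mu=(C_1+4)/\beta$, and then $\delta$ small enough. Each of Properties 2 and 3 fails with probability at most $2^me^{m-\mu\beta m}\le2^{-C_1m}e^{-2m}$.

There are at most $e^m2^{C_1m}$ pairs $(J,I)$ with $I\subseteq[C_1m]$. Since $\sum_{m\ge\ln\Lambda}3e^{-m}=o(1)$, \textbf{whp} the properties hold for all $m$ and all such pairs. For general $I$, Property 1 for $\mathcal X(J,I\cap[C_1m])$ shows that its first $m$ rounds coincide with those of $\mathcal X(J,I)$.
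\end{proof}

\section{Expansion and Expanders}\label{exp}
We start with Theorem \ref{paths}. We will show that a counterexample can be explored while abandoning only a small fraction of the live trees. There are few ways of doing so, and by Lemma \ref{key} each of them is unlikely to stop early.

\begin{proof}[Proof of Theorem \ref{paths}]
Let $\alpha\le\eta/10$ and the events $\mathcal B_K$ be given by Lemma \ref{key}, with $\eta/10$ in place of $\eta$. Let $C_1$ and $\delta_0=\delta(1/4)$ be given by Lemma \ref{rounds}, and let $C_2=3+3/\delta_0$. Choose $\beta$ small in terms of all of these, let $\delta=\delta(\beta)$, and finally choose $c$ small enough. Let
\[
k_1=(2+\eta)\epsilon^{-2}\ln(\epsilon^3n),\qquad \mathcal K=\{2^ik_1:i\ge0\}.
\]

\textit{Step 1: a union bound.} For $K\in\mathcal K$, call a pair $(J,I)$ \textit{$K$-cheap} if:
\begin{itemize}
\item $|J|\le\alpha\Lambda$ and $|J|r^2<K$;
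\item either $\binom\Lambda{\le|J|}\le e^{\alpha^2\epsilon^2K/4}$, or else $|J|=1$ and $\epsilon\le\alpha^2\gamma$; and,
\item $I\subseteq[C_1C_2\epsilon^2K]$ and $|I|\le3\beta C_2\epsilon^2K$.
\end{itemize}
We claim that \textbf{whp} there is no $K\in\mathcal K$ and $K$-cheap pair $(J,I)$ for which $\mathcal X(J,I)$ satisfies $\mathcal B_K$. As $\beta$ is small, there are at most $e^{\alpha^2\epsilon^2K/4}$ choices for $I$. By Lemma \ref{key}(a), the pairs satisfying the first alternative contribute at most $\sum_{K\in\mathcal K}5e^{-\alpha^2\epsilon^2K/2}=o(1)$. Other pairs exist only when $\alpha^2\epsilon^2K<4\ln(\Lambda+1)$. This holds for boundedly many $K\in\mathcal K$, all at most $\alpha\epsilon n$. By Lemma \ref{key}(b), each such $K$ contributes at most
\[
4\Lambda\exp\Big(\frac{\alpha^2\epsilon^2K}4-\Big(1-\frac\eta{10}\Big)\frac{\epsilon^2K}2\Big)=o(1),
\]
since $K\ge k_1$. Let $\mathcal G$ be the event that this claim holds, and that the conclusion of Lemma \ref{rounds} holds for both $\frac14$ and $\beta$. Then $\PP[\mathcal G]=1-o(1)$.

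\textit{Step 2: exploring a counterexample.} Suppose that $G_p$ has a pair $(S,S')$ violating the theorem, and fix one before exposing the marks. Let $j$ be the number of components of $G_p[S]$. In both cases $j\le2c\epsilon^2k$. In case (i), since $z\mapsto(e\Lambda/z)^z$ increases on $(0,\Lambda]$ and $\Lambda=O(\epsilon^2yn)$,
\begin{equation}\label{entropy}
\ln\Lambda\le\ln\binom\Lambda{\le j}\le j\ln\frac{e\Lambda}j=O\big(c\ln(1/c)\big)\epsilon^2k\le\sqrt c\,\epsilon^2k,
\end{equation}
and in particular $k\ge2k_1$. In both cases $\binom\Lambda{\le j}\le e^{\epsilon^2k/2}$.

Let $S_0$ be the union of the components of $G_p[S]$ that contain a marked vertex. As $\Lambda q\ge\epsilon^2$, a component of order $z$ contributes at most $ze^{-\epsilon^2z}\le1/(e\epsilon^2)$ to $\E|S\setminus S_0|$. Hence, with probability at least $\frac12$ over the marks, $|S\setminus S_0|\le2ck$. We will show that $\mathcal G$ then fails. It follows that a violating pair exists with probability at most $2(1-\PP[\mathcal G])=o(1)$.

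Assume, then, that $|S\setminus S_0|\le2ck$ and that $\mathcal G$ holds. In case (ii) we have $S_0=S$, so in both cases $|S_0|\ge k_1$. Choose a set $J$ of at most $j$ sources which together mark a vertex in every component of $G_p[S_0]$. Explore from $J$, opening a live tree if and only if it meets $S_0$. This run coincides with $\mathcal X(J,I)$, where $I$ is the set of indices of the abandoned trees.

Every discovered vertex of $S_0$ lies in a dead tree or an opened tree, so all its neighbours in $G_p$ get discovered. Hence $S_0\subseteq W$. Choose $K\in\mathcal K$ with $K\le|W|<2K$, and note that $k\le3K$.

Let $M$ be the number of rounds, and let $m=\max\{M,\lceil2\epsilon^2K\rceil\}$. Then Lemma \ref{rounds} applies to $m$ and $J$. Each round opens a source or a live tree, so Property 2 with $\frac14$ gives $M\le j+m/4+2K/(\delta_0r^2)$. As $j\le\epsilon^2K$, we get $m\le C_2\epsilon^2K$. By Property 1, $I\subseteq[C_1C_2\epsilon^2K]$.

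\textit{Step 3: few trees are abandoned.} Call a round \textit{exceptional} if it opens a source or discovers a vertex outside $S'$. Suppose that an exceptional round opens a tree $T$. Then $T$ meets $S$, and some tree $T'$ grown in this round meets $V\setminus S'$. Thus $T\cup T'$ spans a path of length at most $3r+1\le4r$ from $S$ to $V\setminus S'$.

Say that trees grown from a source have generation $0$, and that trees grown when a tree of generation $i$ is opened have generation $i+1$. The pairs $T\cup T'$ for which the generation of $T$ has a given parity are vertex-disjoint. Since $(S,S')$ violates the theorem, there are at most $j+2c\epsilon^2k\le\delta m$ exceptional rounds. By Property 3, their total weight is at most $\beta m$. In particular,
\[
|W|\le|S'|+\beta mr^2\le(1+c)(1-\eta)yn+O(\beta)|W|,
\]
and so $|W|\le(1-\eta/10)yn$.

Every abandoned tree was grown in an exceptional round, or has at most $\delta r^2$ vertices, or has more than $\delta r^2$ vertices and lies inside $S'\setminus S_0$. Therefore
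\[
|I|\le\beta m+\beta m+\frac{3ck}{\delta r^2}\le3\beta m\le3\beta C_2\epsilon^2K.
\]
Together with $j\le6c\epsilon^2K$, and with \eqref{entropy} in case (i), this shows that $(J,I)$ is $K$-cheap. It also gives $U\le2rd|I|\le\alpha\epsilon dK$. So $\mathcal X(J,I)$ satisfies $\mathcal B_K$, contradicting $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{paths} with $\eta'=\eta/4$, and let $c'$ be the resulting constant. If $C$ is large and $c\le c'$, then every connected $S$ with $k_0\le|S|\le(1-\eta')yn$ satisfies (i) or (ii). Every path from $S$ to $V\setminus S$ meets $N_{G_p}(S)$, so taking $S'=S$ gives Property 1. It also shows that \textbf{whp} no component has order in $[k_0,(1-\eta')yn]$.

Now run $\mathcal X(J,\varnothing)$ for a fixed set $J$ of $j=\lceil\sqrt\Lambda\rceil$ sources. Then $U=0$, and $W$ is the union of the components of $G_p$ containing a vertex marked by $J$. Summing Lemma \ref{key}(a) over $K=2^ijr^2$, $i\ge0$, we get that \textbf{whp} $\big||W|-yn\big|<\eta'yn$. By Lemma \ref{local}(b), the expected number of vertices of $W$ in components of order less than $k_0$ is at most
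\[
jq\sum_x\E\min\{|C_x|,k_0\}=O(jk_0)=o(\epsilon n).
\]
Hence \textbf{whp} some component has at least $k_0$ vertices, and thus more than $(1-\eta')yn$. Given $G_p$, any particular component of such order lies in $W$ with probability $1-e^{-\Omega(j)}=1-o(1)$. As $W$ is \textbf{whp} too small to contain two of them, \textbf{whp} there is exactly one, and $|L_1|\le|W|<(1+\eta')yn$.

For Property 2, suppose that $S\subseteq L_1$ violates it, and let $\tilde S=S\cup N_{G_p}(S)$. Since $S\ne L_1$, every component of $G_p[\tilde S]$ meets $N_{G_p}(S)$. If $c$ is small enough, then $|\tilde S|\le(1-\eta')yn$ and $\tilde S$ satisfies (i) with $c'$. Thus there are at least $c'\epsilon^2|S|$ disjoint paths from $\tilde S$ to its complement. Each of them meets $N_{G_p}(S)$, a contradiction.
\end{proof}

Theorem \ref{subgraph} follows by deleting a largest poorly expanding set, as in \cite{DK}.

\begin{proof}[Proof of Theorem \ref{subgraph}]
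We may assume that $\eta\le\frac12$. By Theorem \ref{main}, there is $c>0$ such that \textbf{whp} $|N_{G_p}(S)|>c\epsilon^2|S|$ for all $S\subseteq L_1$ with $\eta|L_1|\le|S|\le\frac34|L_1|$. Let $M\subseteq L_1$ be a largest (possibly empty) set with $|M|<\eta|L_1|$ and $|N_{G_p}(M)|\le c\epsilon^2|M|$, and let $L_1'=L_1-M$. Suppose that $S\subseteq L_1'$ has $|S|\le|L_1'|/2$ and $|N_{L_1'}(S)|<c\epsilon^2|S|$. Then $|N_{G_p}(M\cup S)|<c\epsilon^2|M\cup S|$ and $|M\cup S|\le\frac34|L_1|$. This forces $|M\cup S|<\eta|L_1|$, contrary to the choice of $M$.
\end{proof}

We end the section with the statements on sharpness. In parts (b) and (c) we do not assume \eqref{hyp}, but we keep $p=\frac{1+\epsilon}d$.

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(a)] Under \eqref{hyp}, for every integer $k$ with $\epsilon^{-2}\le k\le yn/2$, with probability at least $\frac12$ there is a connected $S\subseteq L_1$ with $k\le|S|=O(k)$ and $|\partial_{G_p}(S)|=O(\epsilon^2k)$.
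\item[(b)] Let $\epsilon=O(1)$ and $\epsilon^3n\to\infty$. Let $G$ consist of two copies of $K_{n/2}$ joined by a $g$-regular bipartite graph with $g=o(\epsilon n)$, so that $\gamma=2g/d=o(\epsilon)$. Then \textbf{whp} there is a connected $S$ with $|S|=(\frac12+o(1))yn$ and $|\partial_{G_p}(S)|=o(\epsilon^2|S|)$.
\item[(c)] There is an absolute $c>0$ with the following property. Let $G$ be the Cartesian product of $K_m$ and a $g$-regular graph $H$ with $\lambda_2(H)\le g/2$. Suppose that $\epsilon\le g/d\le c$, so that $\gamma=\Theta(g/d)$ and $\gamma\ge\epsilon/2$. If $\epsilon\gamma^2d\le c$, then the expected order of the component of any vertex in $G_p$ is bounded independently of $H$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that a connected set $W$ was discovered by edge queries starting from one vertex, leaving $U$ unqueried edges between $W$ and $V\setminus W$. Let $\overline W$ consist of $W$ and all components of $G_p-W$ of order less than $r^2$ that are adjacent to $W$ in $G_p$. By Lemma \ref{local}(b) with $b=r^2$, given the queries,
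\begin{equation}\label{closure}
\E|\overline W\setminus W|=O(pU/\epsilon),\qquad \E|\partial_{G_p}(\overline W)|=O(\epsilon pU).
\end{equation}

(a) Explore the component of a uniformly random vertex $o$, stopping if $k$ vertices are found. Let $\tau$ be the number of queries. Then $p\,\E\tau=\E|W|-1$ and $U\le d|W|-\tau$. So $p\,\E U\le1+\epsilon\,\E|W|=O(\epsilon^2k)$, by Lemma \ref{local}(b). By \eqref{closure} and Markov's inequality, $|\overline W|=O(k)$ and $|\partial_{G_p}(\overline W)|=O(\epsilon^2k)$ outside an event of probability at most $y/10$. If $|L_1|\ge yn/2$ and the required set does not exist, then this event occurs whenever $o\in L_1$. Hence the set fails to exist with probability at most $\frac15+o(1)$.

(b) The first clique \textbf{whp} has a giant of its own, of order $(\frac12+o(1))yn$. Let $W$ be the component, within this clique, of a uniformly random vertex of the clique. Then $pU=pg|W|=o(\epsilon|W|)$. By \eqref{closure}, given $W$, \textbf{whp} $|\overline W|=(1+o(1))|W|$ and $|\partial_{G_p}(\overline W)|=o(\epsilon^2|W|)$. Since $\PP[|W|\ge yn/4]=O(\epsilon)$, the probability that $|W|\ge yn/4$ and one of these estimates fails is $o(y)$. We conclude as in (a).

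(c) Let $X$ be the order of the component of a given vertex in $G(m,p)$, and let $\chi=\E X$. Note that $p(m-1)=1+\epsilon-pg\le1$. In a BFS of this component, the $i$-th vertex makes at most $m-i$ queries. Hence $\chi-1\le p(m-1)\chi-p\,\E\binom X2$, that is,
\[
(pg-\epsilon)\chi+p\,\E\binom X2\le1.
\]
Lemma \ref{local}(b), whose proof applies to $K_m$ with $\epsilon$ arbitrarily small, gives $\chi\le O(\sqrt b)+\frac2b\E\binom X2$ for all integers $b\ge1$.

Suppose that $pg\chi\ge1$. Then $\chi$ is large, and taking $b$ to be a small multiple of $\chi^2$ gives $\E\binom X2=\Omega(\chi^3)$. Therefore $\epsilon=\Omega(p\chi^2)=\Omega(1/(\gamma^2d))$, a contradiction when $c$ is small. Hence $pg\chi<1$. Exploring $G_p$ one such component at a time, we see that the expected order in question is at most $\chi/(1-pg\chi)$.
\end{proof}

\section{The Diameter of the Giant}\label{diam}
Write $B(x,R)$ for the set of vertices within distance $R$ of $x$ in $G_p$. Theorem \ref{paths} controls the growth of a ball once it has $k_0$ vertices, and Lemma \ref{local}(c) will bound the radius needed to reach that size.

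\begin{proof}[Proof of Theorem \ref{diameter}]
Assume the conclusions of Theorems \ref{main} and \ref{paths} with $\eta=\frac14$. Let $k_0=\Theta(r^2\ln\Lambda)$ be such that connected sets of size between $k_0$ and $\frac34yn$ satisfy (i). Note that $k_0<|L_1|$. Let $R=O(r\ln\Lambda)$ be a power of two, large enough that
\[
R\ge r\ln\Lambda,\qquad 2k_0\le\min\{c_0,1\}Rr,\qquad c_0R^2\ge8k_0\ln\Lambda.
\]
We first show that \textbf{whp} $|B(x,R)|>k_0$ for all $x\in L_1$.

Let $R_i=R/2^i$ and $b_i=k_0/8^i$. If $x\in L_1$, $R_i$ is an integer and $|B(x,R_i)|\le b_i$, then $R_i<b_i$. This gives $4^i<r$, so $R_{i+1}$ is a positive integer too. Hence, if $|B(x,R)|\le k_0$, there is $i\ge0$ with $4^i<r$ such that
\[
|B(x,R_i)|\le b_i\qquad\text{and}\qquad|B(x,R_{i+1})|>b_{i+1}.
\]
Every $z\in B(x,R_{i+1})$ then satisfies $|B(z,R_{i+1})|\le b_i$, and, as $b_i<|L_1|$, has a vertex at distance exactly $R_{i+1}$. By Lemma \ref{local}(c) and Markov's inequality, the probability that more than $b_{i+1}$ vertices have these two properties is at most
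\[
\frac n{b_{i+1}}\cdot O(2^i\epsilon)\cdot\exp\Big(-\frac{c_02^iR^2}{4k_0}\Big)=O\big(16^i\Lambda^{1-2^{i+1}}\big).
\]
The sum over $i\ge0$ is $o(1)$, as required.

Now let $x\in L_1$ and $\ell\ge R$, and suppose that $|B(x,\ell)|\le\frac34yn$. No path of length at most $4r$ joins $B(x,\ell)$ to the complement of $B(x,\ell+4r)$. So Theorem \ref{paths} gives $|B(x,\ell+4r)|>(1+c)|B(x,\ell)|$. As $yn/k_0=O(\Lambda)$, after $O(\ln\Lambda)$ such steps the ball has more than $\frac34yn>|L_1|/2$ vertices. Any two such balls meet, so the diameter is $O(r\ln\Lambda)$.

For the lower bound, let $\ell=\ln(\epsilon^3n)/(2\epsilon)$. The expected number of ordered pairs of vertices at distance at most $\ell$ in $G_p$ is at most $n\sum_{i\le\ell}(1+\epsilon)^i=O(n\sqrt\Lambda/\epsilon)=o(\epsilon^2n^2)$. Thus \textbf{whp} there are fewer than $|L_1|^2$ such pairs.
\end{proof}

\section{Mixing Time of the Lazy Random Walk}\label{mix}
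The lazy random walk on a connected graph stays in place with probability $\frac12$, and otherwise makes a step of the simple random walk. Its stationary distribution $\pi$ is proportional to the degrees. The mixing time $t_{mix}$ is the first time at which, from every starting vertex, the law of the walk is within total variation distance $\frac14$ of $\pi$. We use the following theorem of Peres and Sousi, and of Oliveira.

\begin{thm}[\cite{Ol,PS}]\label{hitting}
There is an absolute constant $C$ such that for every finite connected graph,
\[
t_{mix}\le C\max\big\{\E_x\tau_A:\ x\text{ is a vertex},\ \pi(A)\ge\tfrac14\big\},
\]
where $\E_x\tau_A$ is the expected time for the simple random walk from $x$ to hit $A$.
\end{thm}

We bound hitting times through the level sets of a Green function. That only connected sets matter in arguments of this type was observed by Fountoulakis and Reed \cite{FR1}.

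\begin{proof}[Proof of Theorem \ref{mixing}]
Assume the conclusion of Lemma \ref{degrees}. If $A\subseteq L_1$ has $\pi(A)\ge\frac14$, then $\vol(A)\ge|L_1|/4$, and hence $|A|\ge2\eta|L_1|$ for some $\eta=\eta(a)>0$. Assume also the conclusions of Theorems \ref{main} and \ref{paths} with this $\eta$, and that of Theorem \ref{diameter}. Then $|L_1\setminus A|\le(1-\eta)yn$. Let $k_0=O(r^2\ln\Lambda)$ be an integer such that $k_0\ge\ln n$ and connected sets of size between $k_0$ and $(1-\eta)yn$ satisfy (i).

Fix such a set $A$ and a vertex $x\in L_1\setminus A$. Let $g(z)$ be the expected number of visits to $z$ by the simple random walk from $x$ before it hits $A$, divided by $d_{G_p}(z)$. Then $\E_x\tau_A=\sum_zd_{G_p}(z)g(z)$. The function $g$ is the voltage of the unit current from $x$ to $A$. It vanishes on $A$ and is harmonic outside $A\cup\{x\}$, and for every $f$ vanishing on $A$,
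\begin{equation}\label{green}
\sum_{zz'\in E(L_1)}(f(z)-f(z'))(g(z)-g(z'))=f(x).
\end{equation}
Its maximum $g(x)$ is the effective resistance between $x$ and $A$, which is at most $\operatorname{diam}(L_1)=O(r\ln\Lambda)$.

By the maximum principle, every non-empty set of the form $\{g\ge t\}$ is connected and contains $x$. We can thus order $L_1$ as $x=z_1,z_2,\dots$ so that $g_k=g(z_k)$ is non-increasing and every $S_k=\{z_1,\dots,z_k\}$ is connected. For $k>|L_1|$, put $g_k=0$ and $S_k=L_1$.

Let $k\ge k_0$ with $g_k>0$, so that $k\le(1-\eta)yn$. Let $k'=\lfloor(1+c)k\rfloor+1$ and $\Delta=g_k-g_{k'}$, and let $f=\min\{\max\{g-g_{k'},0\},\Delta\}$. By Theorem \ref{paths}, there are at least $c\epsilon^2k$ disjoint paths of length at most $4r$ from $S_k$ to $L_1\setminus S_{k'-1}$. Along each of them $f$ falls from $\Delta$ to $0$. By the Cauchy--Schwarz inequality and \eqref{green},
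\[
c\epsilon^2k\cdot\frac{\Delta^2}{4r}\le\sum_{zz'\in E(L_1)}(f(z)-f(z'))^2\le\sum_{zz'\in E(L_1)}(f(z)-f(z'))(g(z)-g(z'))=\Delta.
\]
Hence $g_k-g_{k'}=O(r^3/k)$. As $k'>(1+c)k$, iterating gives $g_k=O(r^3/k)$ for all $k\ge k_0$.

By Lemma \ref{degrees}, $\vol(S_k)=O(\max\{k,k_0\})$. Summation by parts now gives
\[
\E_x\tau_A=\sum_k\vol(S_k)(g_k-g_{k+1})=O\Big(k_0g_1+\sum_{k=k_0}^{|L_1|}\frac{r^3}k\Big)=O(r^3\ln^2\Lambda),
\]
where we used $|L_1|/k_0=O(\Lambda)$. The result follows from Theorem \ref{hitting}.
\end{proof}

\end{document}
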